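\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\gk}{\mathfrak k}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gm}{\mathfrak m}
\newcommand{\cop}{\mathrm c}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\U}{\mathbf U}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\q}{/\!\!/}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{\bf Boundary, conjugate points and the copolarity of representations}
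\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the copolarity and the abstract copolarity of a representation of a compact Lie group both equal the number of conjugate points on a generic geodesic of the orbit space, unless a slice representation belongs to a short explicit list. Outside this list, boundary in the orbit space of a connected group always produces a proper generalized section. If two further slices are excluded, the minimal reduction is unique and every isometry between orbit spaces lifts to it. This answers questions of Gorodski and Lytchak, up to local exceptions that cannot be removed.
\end{abstract}

\section{Introduction}

Let $\rho=(G,V)$ be an orthogonal representation of a compact Lie group, and give $X=V/G$ the quotient metric. A subspace $\Sigma\subseteq V$ is a \emph{generalized section} if it contains a principal point, and contains the normal space of the orbit at each of its principal points. Minimal generalized sections are mutually conjugate. Let $\Sigma$ be one of them, and let $L$ be the group induced on it by its stabilizer in $G$. Then $L$ has trivial principal isotropy and $\Sigma/L\to X$ is an isometry (cf.\ \cite{GOT}, \cite[\S2.3]{GL1}). The \emph{copolarity} of $\rho$ is $\cop(\rho)=\dim L$; it is called \emph{trivial} if $\Sigma=V$. The \emph{abstract copolarity} $\ac(\rho)$ is the least dimension of a group having a representation with orbit space $X$, and $\rho$ is \emph{reduced} if $\dim G=\ac(\rho)$.

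Gorodski and Lytchak \cite{GL1} established the implications
\begin{equation}\label{chain}
\text{non-trivial copolarity}\ \Longrightarrow\ \text{not reduced}\ \Longrightarrow\ \partial X\neq\varnothing .
\end{equation}
In \cite[\S1.4]{GL1} they asked whether these can be reversed, and which representations have boundary but trivial copolarity. They also asked whether a reduced representation is determined by $X$, and whether $X$ can have many more isometries than those induced by the normalizer of $G$.

The known answers concern special classes. Irreducible representations of small abstract copolarity are treated in \cite{GL1,GG}, and simple groups in \cite{GKW}. For connected groups, Panelli and Pomrehn \cite{PP} proved that $\ac(\rho)=1$ is equivalent to $\cop(\rho)=1$, and left open the corresponding statement for the value $2$. Mendes \cite{Me} lifted the isometries in the identity component of the isometry group of $X$.

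Here we treat all compact groups and all representations. We need two definitions. A \emph{wall} is a stratum of codimension one in $X$. Its \emph{multiplicity} is the amount by which the orbit dimension drops there. If $G$ is connected, all multiplicities are positive \cite[IV.3.12]{Br}. A \emph{horizontal plane} is a $2$-plane in $V$ which is orthogonal to every orbit it meets.

\begin{definition}
Let $\Pi$ be a generic horizontal plane and $p\in\Pi$ a principal point. Summing over the lines $\R y\subset\Pi$, put
$$
\kappa(\rho)=\dim Gp-\sum_{\R y\subset \Pi}(\dim Gp-\dim Gy).
$$
If $\dim X\le1$, put $\kappa(\rho)=0$.
\end{definition}

Thus $\kappa(\rho)$ counts the focal points of a principal orbit, on a normal half great circle, that are not accounted for by singular orbits. These are the horizontal conjugate points of \cite{LT}.

\begin{definition}
Let $SV$ be the unit sphere. We call $(G,V)$ a \emph{Hopf representation} if $SV/G$ has dimension at least $3$ and curvature at least $4$. A point of an orbit space is a \emph{Hopf point} if the slice representation there is the sum of a Hopf representation and a trivial one.
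\end{definition}

Being a Hopf point is a metric property of the tangent cone. Hopf representations are classified (see Theorem \ref{list}). They have cohomogeneity $4$, $5$ or $6$, and the simplest is $(\Sp(1),\HH^2)$.

\begin{theorem}\label{main1}
Every representation $\rho$ of a compact Lie group satisfies $\kappa(\rho)\le\ac(\rho)\le\cop(\rho)$. The following conditions are equivalent:
\begin{enumerate}
\item $\cop(\rho)=\kappa(\rho)$;
\item $\ac(\rho)=\kappa(\rho)$;
\item no Hopf point lies in the closure of a wall of positive multiplicity.
\end{enumerate}
If they hold and $(L,\Sigma)$ is a minimal generalized section, then $\Sigma/L^\circ$ has empty boundary.
\end{theorem}

The case $\kappa=0$ corresponds to the theorem that variationally complete representations are polar \cite{DO}. Bounds for conjugate points in terms of the copolarity go back to \cite[Theorem 4.1]{GOT}. The main content of Theorem \ref{main1} is the opposite bound, which constructs generalized sections out of the boundary.

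\begin{corollary}\label{cor1}
Let $G$ be connected. If $\partial X$ contains no Hopf point, the three conditions in \eqref{chain} are equivalent.

In particular, suppose that $\rho$ has trivial copolarity and $\partial X\ne\varnothing$. Then the identity component of some slice representation is, up to a trivial summand, orbit-equivalent to
$$
(\U(n),\C^n\oplus\C^n),\qquad(\Sp(n)\cdot Z,\HH^n\oplus\HH^n)\qquad\text{or}\qquad(\mathbf{Spin}(9),\R^{16}\oplus\R^{16}),
$$
where $n\ge2$ and $Z$ is trivial, a circle, a $2$-torus or $\Sp(1)$.
\end{corollary}

Our second result recovers the minimal generalized section, together with its group, from the metric space $X$.

\begin{theorem}\label{main2}
Let $(G,V)$ and $(G',V')$ be representations with minimal generalized sections $(L,\Sigma)$ and $(L',\Sigma')$. Assume that $V/G$ has no Hopf points. Then every isometry $V/G\to V'/G'$ preserving the origin is induced by a linear isometry $\Phi:\Sigma\to\Sigma'$ with $\Phi L\Phi^{-1}=L'$.
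\end{theorem}

\begin{corollary}\label{cor2}
An orbit space without Hopf points comes from exactly one effective reduced representation $(G,V)$, up to conjugacy. For this representation, the isometry group of $SV/G$ is $N_{\mathbf O(V)}(G)/G$.

This applies whenever the space is the quotient of a representation of a finite extension of a torus, and then copolarity and abstract copolarity agree for all its realizations. In particular, $\ac(\rho)=2$ if and only if $\cop(\rho)=2$.
\end{corollary}

Hopf points have to be excluded. The representation $(\U(2),\C^2\oplus\C^2)$ has boundary and $\kappa=2$, but it is reduced \cite{GL2}. Also, a reflection of $S^7/\Sp(1)=S^4(\frac12)$ does not lift, since the normalizer $\Sp(2)\Sp(1)$ is connected. We do not compute the copolarity when condition (iii) fails, and we do not decide which isometries lift when Hopf points are present.

The paper has the following structure. Section \ref{planes} attaches a partial isometry $\Phi_x:V\to V'$ to each horizontal direction $x$ at a principal point, and shows that both theorems follow once $\Phi_x$ is independent of $x$. This map is rational in $x$. In Section \ref{flats} we show, by induction on slices, that it has no poles along a suitable complex projective line, and is therefore constant. The idea resembles the proof that a vector bundle which is trivial on all lines through a point is trivial \cite{OSS}. The line exists unless the representation is highly curved in the sense of Gorodski \cite{Go}; such representations are dealt with in Section \ref{curved}. Section \ref{proofs} assembles the proofs.

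\section{Horizontal planes}\label{planes}

We write $\pi:V\to X$ for the projection, $\g$ for the Lie algebra of $G$, and $N_y=(\g y)^\perp$. Put $\mu(a,b)(\xi)=\langle\xi a,b\rangle$ for $\xi\in\g$. Then $\mu$ is skew-symmetric, and a plane is horizontal exactly when $\mu$ vanishes on it. \emph{Generic} means outside a proper algebraic subset. Our assertions are obvious when $\dim X\le 1$, so we disregard that case.

\begin{lemma}\label{generic}
Let $Z\subset X$ be a semialgebraic cone with $\dim Z\le\dim X-2$. A generic horizontal plane contains no non-zero point over $Z$.
\end{lemma}

\begin{proof}
The pairs $(y,v)$ with $\pi(y)\in Z$ and $v\in N_y$ form a set of dimension at most $\dim Z+\dim V$, as one sees on each orbit type. Allowing $y$ to be any other line of the plane adds one parameter. On the other hand, the pairs with $y$ principal form a vector bundle of total dimension $\dim X+\dim V$.
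\end{proof}

So a generic horizontal plane meets, outside the origin, only principal points and points over walls.

Let $p$ be principal, $x\in N_p$, and $\Pi=\operatorname{span}(p,x)$. Define $S_x:\g p\to\g p$ and $A_x:N_p\to\g p$ by decomposing
$$
\xi x=S_x(\xi p)+A_x^*(\xi p)\in\g p\oplus N_p .
$$
The operator $S_x$ is symmetric, being a shape operator up to sign. The map $A(x,h)=A_xh$ is O'Neill's tensor up to sign. It is skew-symmetric, and $A(p,\cdot)=0$. Set
$$
\Sigma_x=N_p+\sum_{j\ge0}S_x^jA_xN_p .
$$
In the language of control theory, $\Sigma_x\cap\g p$ is the controllable subspace of the pair $(S_x,A_x)$.

Let now $\rho'=(G',V')$ be a second representation, and let $\varphi:X\to X'$ be an isometry preserving the origin. Primes will always refer to $\rho'$. Choose $p'$ over $\varphi\pi(p)$. The differential of $\varphi$ gives an isometry $I:N_p\to N_{p'}$ with $Ip=p'$. We abbreviate $S'_{Ix}$, $A'_{Ix}$, $\Sigma'_{Ix}$ to $S'_x$, $A'_x$, $\Sigma'_x$.

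\begin{lemma}\label{kron}
\begin{enumerate}
\item $\Sigma_x$ is spanned by the spaces $N_y$, for $y\in\Pi$ near $p$. It is also spanned by the gradients $\nabla f(y)$, for $y\in\Pi$ and $f\in\R[V]^G$.
\item $\Sigma_x^\perp=\bigoplus_{\R y\subset\Pi}\g_yp$. Hence $\dim\Sigma_x=\dim X+\kappa(\rho)$ for generic $\Pi$.
\item There is a unique isometry $\Phi_x:\Sigma_x\to\Sigma'_x$ which extends $I$ and satisfies $\Phi_xS_x^jA_x=S_x'^jA'_xI$ for all $j\ge 0$. In particular $\kappa(\rho)=\kappa(\rho')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $t$, the space $N_{p+tx}$ is the graph of $-U_t:N_p\to\g p$, where $U_t=t(1+tS_x)^{-1}A_x$. Expanding in $t$ gives the first assertion of (i). The second follows because gradients of invariants span the normal space at a principal point.

The space $\Sigma_x^\perp$ is the largest $S_x$-invariant subspace of $\ker A_x^*$, so it is spanned by eigenvectors of $S_x$. A vector $\xi p\in\ker A_x^*$ has eigenvalue $\lambda$ if and only if $\xi(x-\lambda p)=0$. This proves (ii).

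Near $0$, the map $h\mapsto\pi(p+h)$ is the exponential map of the principal stratum. At $h=tx$ it pulls back the metric to $(1+U_t^*U_t)^{-1}$. So the metric determines $U_t^*U_t=t^2A_x^*(1+tS_x)^{-2}A_x$, and with it every $A_x^*S_x^jA_x$. The vectors $S_x^jA_xh$ and $S_x'^jA_x'Ih$ therefore have the same Gram matrix, which gives (iii).
\end{proof}

We extend $\Phi_x$ by zero on $\Sigma_x^\perp$. For generic $x$ it is given by a rational function of $x$ with values in $\operatorname{Hom}(V,V')$.

\emph{From here to the end of Section \ref{flats}, $\rho$ and $\rho'$ have trivial principal isotropy groups.} The next lemma serves only as a tool. Special cases of it are in \cite{AL,AR}.

\begin{lemma}\label{inv}
Composition with $\varphi$ is an isomorphism $\R[V']^{G'}\to\R[V]^G$ of graded algebras.
\end{lemma}

\begin{proof}
Let $f'$ be a homogeneous invariant of degree $d$, and let $f$ be the corresponding function on $V$. By symmetry it suffices to show that $f$ is a polynomial.

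The isometry $\varphi$ commutes with exponential maps. So near a principal point $p$ we have $f=f'\circ I$ on $N_p$. On the slice at a point over a wall, $f$ is locally a polynomial in the tangential coordinates and the square of the normal distance. Hence $f$ is real analytic on the connected dense open set of points of these two kinds. By Lemma \ref{generic} and analytic continuation along lines, $f=f'\circ I$ on all of $N_p$ for generic $p$.

Take a generic horizontal plane $\Pi=\operatorname{span}(p,x)$. At the non-zero complex multiples of real points of $\Pi$, the function $f$ has a holomorphic germ, by analyticity and homogeneity. Any other non-zero $z\in\Pi^\C$ is a multiple of $\lambda p+x$ with $\lambda\notin\R$. Since $\lambda+S_x$ is invertible, $\g^\C z\oplus N_p^\C=V^\C$. So there is a unique holomorphic germ at $z$ which is annihilated by $\g$ and equals $f'\circ I$ on $N_p^\C$.

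By this uniqueness, all the germs fit together along $\Pi^\C\setminus\{0\}$. Their partial derivatives of order greater than $d$ restrict to holomorphic functions on $\Pi^\C\setminus\{0\}$ of negative homogeneity, and so vanish there. Thus the Taylor series of $f$ at $p$ terminates, and $f$ is a polynomial.
\end{proof}

From now on $f$ and $f'$ denote corresponding invariants. We have $f'\circ I=f$ on $N_p$. The description of $N_{p+tx}$ as a graph then gives
\begin{equation}\label{grad}
\Phi_x\nabla f(y)=\nabla f'(Iy)\qquad(y\in\Pi).
\end{equation}
Consequently $\Phi_x$ depends only on $\Pi$ and $I|_\Pi$, and it restricts to $I$ on $\Pi$. It does not change if $p$ is replaced by a nearby point $q\in\Pi$ and $p'$ by $Iq$.

\begin{definition}
A \emph{core} of $\rho$ is a generalized section $\Sigma$ of dimension $\dim X+\kappa(\rho)$ for which there is a decomposition $\g=\gl\oplus\gm$ with $\gl\Sigma\subseteq\Sigma$ and $\gm\Sigma\perp\Sigma$. We call $\varphi$ \emph{linear} if it is induced by a linear isometry between cores of $\rho$ and $\rho'$ which conjugates their groups $L$ and $L'$.
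\end{definition}

A generalized section through $p$ contains $\Sigma_x$, by Lemma \ref{kron}(i). So cores are minimal, and $\gl$ is the Lie algebra of $L$.

\begin{proposition}\label{constant}
Suppose that, for generic $p$ in some non-empty open set, the rational map $x\mapsto\Phi_x$ is constant. Then $\varphi$ is linear.
\end{proposition}

\begin{proof}
Fix such a point $p$ and a generic $x$. Write $\Phi=\Phi_x$ and $\Sigma=\Sigma_x$. For $q\in\Pi$ near $p$, the constant value at $q$ is again $\Phi$. Applying \eqref{grad} to all generic planes through $q$, we get
$$
\nabla f(h)\in\Sigma,\qquad\Phi\nabla f(h)=\nabla f'(\Phi h)\qquad(h\in N_q).
$$
Differentiate at $h=y\in\Pi$. Since the spaces $N_q$ span $\Sigma$, we obtain
\begin{equation}\label{hess}
\Hess f(y)\,\Sigma\subseteq\Sigma,\qquad\Phi\Hess f(y)=\Hess f'(Iy)\,\Phi\ \text{ on }\Sigma .
\end{equation}
Being symmetric, $\Hess f(y)$ also preserves $\Sigma^\perp$. We shall use the identity $\xi\nabla f(y)=\Hess f(y)\,\xi y$, valid for all $\xi\in\g$.

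Put $\gm=\{\xi:\xi p\in\Sigma^\perp\}$ and $\gl=\{\xi:\xi p\in\Sigma\}$, so that $\g=\gl\oplus\gm$. If $\xi\in\gm$, then $\xi\Pi\subseteq\Sigma^\perp$. Hence $\xi\nabla f(y)\in\Sigma^\perp$ for $y\in\Pi$, and so $\xi\Sigma\perp\Sigma$. For every principal $q\in\Sigma$, counting dimensions gives $\gm q=\Sigma^\perp$, that is, $N_q\subseteq\Sigma$. Thus $\Sigma$ is a generalized section.

If $\xi\in\gl$, define $\xi'\in\g'$ by $\xi'p'=\Phi\xi p$. Since $\Phi$ intertwines $S_x,A_x$ with $S_x',A_x'$, we have $\xi y\in\Sigma$ and $\Phi\xi y=\xi'Iy$ for $y\in\Pi$. Now \eqref{hess} and \eqref{grad} give $\xi\Sigma\subseteq\Sigma$ and $\Phi\xi=\xi'\Phi$ on $\Sigma$. So $\Sigma$ is a core, and by symmetry so is $\Sigma'=\Phi\Sigma$. Moreover $f'\circ\Phi=f$ on $\exp(\gl)N_p$, which is a neighbourhood of $p$ in $\Sigma$. Hence $\Phi$ induces $\varphi$.

Finally, every isometry of $\Sigma'$ which preserves all $L'$-orbits lies in $L'$. Indeed, after composing it with an element of $L'$, we may assume that it fixes $p'$. Then it fixes $N_{p'}$ pointwise. So it fixes the vectors $\nabla f'(Iy)$, and these span $\Sigma'$. It follows that $\Phi L\Phi^{-1}\subseteq L'$, and equality holds by symmetry.
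\end{proof}

\section{Regularity along a flat}\label{flats}

We now complexify. The inner product, orthogonal projections and $\mu$ are extended complex-linearly. The statements of Lemma \ref{kron} and identity \eqref{grad} are constructible conditions on $x$. So they remain true for generic $x\in N_p^\C$, and for such $x$ the space $\Sigma_x$ is non-degenerate.

Call a point \emph{free} if its $G^\C$-orbit is closed and its stabilizer is trivial. Call a set \emph{saturated} if it is a union of fibres of $V^\C\to V^\C\q G^\C$. We use two standard results.

\begin{itemize}
\item (Kempf--Ness \cite{KN}.) If $a,b$ are real and $\mu(a,b)=0$, then $a+ib$ has a closed orbit and stabilizer $(G_a\cap G_b)^\C$. Every closed orbit contains such a point.
\item (Luna \cite{Lu}.) Let $z$ have a closed orbit and stabilizer $R$, and let $N$ be an $R$-invariant complement of $\g^\C z$. Then $z$ has a saturated neighbourhood $U$ in $z+N$, in the classical topology, such that $G^\C\times_RU\to V^\C$ is biholomorphic onto a saturated open set. In particular, the free points form an open saturated set, which is a principal bundle over its quotient.
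\end{itemize}

Let $M(V)\subseteq V^\C\times V^\C$ be the closure of the set of pairs $(y,v)$ with $y$ free and $\mu(y,v)=0$. It is irreducible, and its real pairs are Zariski dense. Let $M^\circ(V)$ be the set of pairs in $M(V)$ which are free for the diagonal action. It is smooth, because $\mu$ is a submersion there.

\begin{lemma}\label{pairs}
Let $\Sigma$ be a core with group $L$.
\begin{enumerate}
\item A holomorphic map into $M^\circ(V)$ can locally be written as $g\cdot(\sigma,\omega)$. Here $g$ is a holomorphic map into $G^\C$, and $(\sigma,\omega)$ is a holomorphic map into the $L^\C$-free pairs of $M(\Sigma)$.
\item The set $\{\sigma\in\Sigma^\C:\dim L^\C_\sigma>0\}$ has image of codimension at least two in $\Sigma^\C\q L^\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $\gm$-component of $\mu$ vanishes on $\Sigma\times\Sigma$, so $M(\Sigma)\subseteq M(V)$. For the same reason, Kempf--Ness shows that a pair in $\Sigma^\C\times\Sigma^\C$ with closed $L^\C$-orbit has closed $G^\C$-orbit. Therefore the graded morphism $M(\Sigma)\q L^\C\to M(V)\q G^\C$ sends only the vertex to the vertex, and so it is finite.

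It is surjective, since its image contains the classes of the real pairs with principal first entry. It is generically injective, since $\Sigma^\C\q L^\C=V^\C\q G^\C$ by Lemma \ref{inv} and generic points are free. By Zariski's main theorem, it is an isomorphism over the smooth set $M^\circ(V)/G^\C$. Hence
$$
M^\circ(V)=G^\C\times_{L^\C}\big(M(\Sigma)\cap M^\circ(V)\big),
$$
and (i) follows.

(ii) Since $\dim L=\kappa$, the non-zero points of a generic horizontal plane in $\Sigma$ have finite stabilizers in $L$. By Kempf--Ness, the non-zero points of its complexification have closed orbits and finite stabilizers. The fibres of the quotient map through these points are therefore single orbits. So this complex plane misses the preimage of the closed cone in question, except at $0$. If the cone had a component of codimension at most one, its preimage would contain a conical hypersurface, and this meets every complex plane non-trivially.
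\end{proof}

For $c\in V$ and $c'$ over $\varphi\pi(c)$, let $\varphi_c:N_c/G_c\to N_{c'}/G'_{c'}$ be the isometry of tangent cones induced by $\varphi$. Slice representations again have trivial principal isotropy.

\begin{proposition}\label{key}
Assume that $\dim X\ge3$ and that the sectional curvature of the principal part of $SV/G$ has infimum $1$. If $\varphi_c$ is linear for all $c\ne0$, then $\varphi$ is linear.
\end{proposition}

\begin{proof}
By O'Neill's formula, there are principal points $p_n$ and orthonormal triples $p_n,x_n,y_n\in N_{p_n}$ with $A(x_n,y_n)\to0$. A subsequence of their spans converges to a $3$-dimensional subspace $E$ on which $\mu$ vanishes. We think of $E$ as a flat. It may consist entirely of singular points.

\smallskip
\emph{Step 1: charts along $E^\C$.} Let $z=a+ib\in E^\C$ be non-zero. Choose $c\ne0$ in $\operatorname{span}(a,b)$ with minimal isotropy group $K$, and put $N=N_c$. Since $\operatorname{span}(a,b)\subseteq N$, the slice theorem and minimality show that $K$ fixes $a$ and $b$. So $z$ has a closed orbit and stabilizer $K^\C$.

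Moreover $\g^\C z\oplus N^\C=V^\C$. This is clear if $z\in\C c$. Otherwise $z$ is a multiple of $\lambda c+e$, with $e\in N^K$ and $\lambda\notin\R$. The projection of $\g^\C z$ to $\g^\C c$ is then given by $\lambda$ plus a real symmetric operator, which is invertible.

By hypothesis there are cores $\Sigma\subseteq N$ and $\Sigma'\subseteq N'=N_{c'}$, with groups $L\subseteq K$ and $L'\subseteq K'$, and an isometry $\Psi:\Sigma\to\Sigma'$ which induces $\varphi_c$ and conjugates $L$ to $L'$. It maps $N^K$ onto $N'^{K'}$, as these are the maximal Euclidean factors \cite[\S5.1]{GL1}, and $\Psi c=c'$. The identity $f'\circ\Psi=f$ holds near $c$, hence on all of $\Sigma$. The previous paragraphs apply equally to $\Psi z$ and $N'$.

Take Luna neighbourhoods $U\subseteq N^\C$ of $z$ and $U'\subseteq N'^\C$ of $\Psi z$. We may assume that they have the same image under the identifications
$$
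N^\C\q K^\C=\Sigma^\C\q L^\C\cong\Sigma'^\C\q L'^\C=N'^\C\q K'^\C .
$$
For $y\in U$ we have $\gk^\perp y\oplus N^\C=V^\C$, where $\gk^\perp$ is a $K$-invariant complement of $\gk$ in $\g$, complexified. Finitely many of the sets $G^\C U$ cover the unit sphere of $E^\C$.

Let $Z\subset V^\C\q G^\C$ be the closure of the images of the sets in Lemma \ref{pairs}(ii), for these finitely many cores. It is a cone of codimension at least two.

There is an open set of principal points $p$ for which $N_p$ contains a $3$-dimensional subspace $\tilde E\ni p$ so close to $E$ that our charts also cover the unit sphere of $\tilde E^\C$. Fix a generic $p$ in this set. Fix also $x_0\in\tilde E^\C\setminus\C p$ and $u\in V$. We shall prove that $x\mapsto\Phi_xu$ is holomorphic near $x_0$.

\smallskip
\emph{Step 2: a common lift.} For $x$ near $x_0$, identify the lines of $\operatorname{span}_\C(p,x)$ with $\PP^1$. Near a given point of $\PP^1\times\{x_0\}$, choose a holomorphic representative $y$ of the line which lies in one of the sets $G^\C U$. Choose also a holomorphic vector $v$ such that $y,v$ span the plane. Put $y'=Iy$ and $v'=Iv$. Write $y=g\sigma$, with $g\in G^\C$ and $\sigma\in U$ holomorphic, and put $\omega=\pr_N(g^{-1}v)$.

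We claim that $(\sigma,\omega)\in M^\circ(N)$. The pair is horizontal for $K$, and $\sigma$ is free on a dense set of parameters, so it lies in $M(N)$. Consider the map $U\times N^\C\to V^\C\times V^\C$ sending $(\sigma_1,\omega_1)$ to $(\sigma_1,v_1)$, where $v_1$ is the unique vector orthogonal to $\gk^\perp\sigma_1$ with $\pr_Nv_1=\omega_1$. This map is continuous and $K^\C$-equivariant. It sends $(\sigma,\omega)$ to $g^{-1}(y,v)$, which is free because $y$ and $v$ span a plane containing $p$. So all points in the closure of the $K^\C$-orbit of $(\sigma,\omega)$ have trivial stabilizer. This proves the claim.

By Lemma \ref{pairs}(i) we can change $g$ so that $(\sigma,\omega)\in M(\Sigma)$. Since $y'$ and $y$ have corresponding invariants, $y'$ lies in $G'^\C U'$. In the same way we then obtain $y'=g'\sigma'$, with $\omega'=\pr_{N'}(g'^{-1}v')$ and $(\sigma',\omega')\in M(\Sigma')$.

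The points $\Psi\sigma$ and $\sigma'$ lie in $U'$ and have the same image in $V'^\C\q G'^\C$. So they have the same image in $\Sigma'^\C\q L'^\C$, and for generic parameters they are $L'^\C$-conjugate. For generic parameters we also have $v=\nabla f(y)$ for some invariant $f$, and then $v'=\nabla f'(y')$ by \eqref{grad}. Thus $\omega$ and $\omega'$ are the gradients of $f|_\Sigma$ and $f'|_{\Sigma'}$ at $\sigma$ and $\sigma'$.

It follows that the free pairs $(\Psi\sigma,\Psi\omega)$ and $(\sigma',\omega')$ are $L'^\C$-conjugate for generic parameters. By continuity they have the same image in the quotient for all parameters. Hence they differ by a holomorphic map into $L'^\C$. After changing $g'$, we therefore have
$$
y=g\sigma,\qquad y'=g'\Psi\sigma,\qquad\omega'=\pr_{N'}(g'^{-1}v')\in\Sigma'^\C .
$$

\emph{Step 3: local solutions.} Decompose $g^{-1}u=\xi\sigma+u_1+u_2$ holomorphically, with $\xi\in\gk^\perp$, $u_1\in\Sigma^\C$ and $u_2\in(N\cap\Sigma^\perp)^\C$. Put $w=g'\Psi u_1$. This vector has two properties:
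\begin{itemize}
\item[(a)] $\langle w,\nabla f'(y')\rangle=\langle u,\nabla f(y)\rangle$ for all invariants $f$;
\item[(b)] if $y$ does not lie over $Z$, then $\langle w,\eta v'\rangle=0$ for every $\eta\in\g'^\C$ with $\eta y'=0$.
\end{itemize}
Property (a) holds because $\pr_N\nabla f(\sigma)\in\Sigma^\C$ and $f'\circ\Psi=f$.

For (b), the element $\eta_1=g'^{-1}\eta g'$ annihilates $\Psi\sigma\in U'$, so it lies in $\gk'^\C=\gl'^\C\oplus\gm'^\C$. Its two components annihilate $\Psi\sigma$ separately. Since $y$ is not over $Z$, the $\gl'$-component is zero. Hence $\eta_1\Psi u_1$ lies in $N'^\C$ and is orthogonal to $\Sigma'$, and
$$
\langle w,\eta v'\rangle=-\langle\eta_1\Psi u_1,\omega'\rangle=0 .
$$

Neither property changes if $y$ is rescaled or a vector $\eta_2y'$, with $\eta_2\in\g'^\C$, is added to $w$. For (b), this is because $\langle\eta_2y',\eta v'\rangle=-\langle[\eta,\eta_2]y',v'\rangle=0$.

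\smallskip
\emph{Step 4: gluing.} For $x=x_0$, the point $y'$ is free except at finitely many points of $\PP^1$. So we can find a ball $B$ around $x_0$, and a finite cover of $\PP^1\times B$ by domains of local solutions $w_i$, such that $y'$ is free on all overlaps.

By (a), on the overlaps we have $w_i-w_j=\eta_{ij}y'$ for a unique holomorphic $\eta_{ij}$. The $\eta_{ij}$ form a cocycle with values in $\g'^\C\otimes\mathcal O(-1)$. Since $H^1(\PP^1\times B,\mathcal O(-1))=0$, we can write $\eta_{ij}=\eta_i-\eta_j$. The maps $w_i-\eta_iy'$ then glue to a holomorphic map on $\PP^1\times B$. It is constant along $\PP^1$. We thus get a holomorphic map $w:B\to V'^\C$ such that $w(x)$ satisfies (a) and (b) at every point of the plane.

\smallskip
\emph{Step 5: conclusion.} For generic $x\in N_p^\C$, no non-zero $y$ in the plane with $y'$ non-free lies over $Z$. Indeed, this condition is Zariski open in $x$. It holds for generic real $x$: the real points are covered by Lemma \ref{generic}, and the non-real points of the projective line are free by Kempf--Ness.

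For such $x$, property (b) and Lemma \ref{kron}(ii) give $w(x)\in\Sigma'_x$, because $\eta p'$ is a multiple of $\eta v'$ whenever $\eta y'=0$. Property (a), identity \eqref{grad} and Lemma \ref{kron}(i) give $w(x)-\Phi_xu\perp\Sigma'_x$. As $\Sigma'_x$ is non-degenerate, $w(x)=\Phi_xu$.

So the rational map $x\mapsto\Phi_x$, regarded on the projective space $\PP(N_p^\C/\C p)$, is regular along the line $\PP(\tilde E^\C/\C p)$. A polar hypersurface would have to meet this line. Hence there are no poles, and the map is constant. Proposition \ref{constant} finishes the proof.
\end{proof}

\section{Highly curved representations}\label{curved}

Following \cite{Go}, call $(G,V)$ \emph{highly curved} if $Y=SV/G$ has dimension at least $2$ and the curvature of its principal part has infimum greater than $1$. This depends only on $G^\circ$. The next statement combines \cite[Theorem 1.1]{Go} with the classification of orbifold quotients in \cite[Theorems 1.3 and 1.4]{GL2}.

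\begin{theorem}[Gorodski, Gorodski--Lytchak]\label{list}
Let $G$ be connected and $(G,V)$ effective and highly curved, with $\dim Y\ge3$. Then one of the following holds.
\begin{enumerate}
\item $(G,V)$ is the irreducible representation $(\U(2),\C^4)$, or it is $(\SU(2),\C^2\oplus\R^3)$. The space $Y$ has dimension $3$, has no boundary and is not an orbifold.
\item $V=\HH^2$. Either $G=\Sp(1)$ and $Y=S^4(\frac12)$, or $G=\Sp(1)\U(1)$ and $Y$ is a $3$-dimensional quotient of $S^4(\frac12)$ which has no boundary and is not an orbifold.
\item $(G,V)$ is orbit-equivalent to one of the representations displayed in Corollary \ref{cor1}. The space $Y$ has boundary, and it is an orbifold if $\dim Y=3$.
\end{enumerate}
In cases (ii) and (iii), $Y$ has curvature at least $4$.
\end{theorem}

\begin{lemma}\label{hopf}
Consider two Hopf representations with isometric orbit spaces. If one of them has a wall of positive multiplicity, then so does the other.
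\end{lemma}

\begin{proof}
Suppose not. Then the identity component of the first falls under case (iii), and that of the second under case (i) or (ii). Whether the spherical quotient is an orbifold depends only on the identity component \cite{LT}. So $\dim Y\ne3$, and the second identity component is $(\Sp(1),\HH^2)$. Its normalizer acts on $S^4(\frac12)$ by rotations. Hence $Y$ has no boundary, which is a contradiction.
\end{proof}

\begin{proposition}\label{base}
Let $\rho$ and $\rho'$ have trivial principal isotropy. Suppose that $\dim X\le3$, or that $\rho$ is highly curved but not a Hopf representation. Then $\varphi$ is linear.
\end{proposition}

\begin{proof}
We check the hypothesis of Proposition \ref{constant} at a generic point $p$. If $\dim X=2$, only one horizontal plane passes through $p$.

Let $\dim X=3$. By Straume's classification the copolarity is at most $1$ (\cite{St}, cf.\ \cite[\S2.3]{GL1}), so $\kappa\le1$. Let $e_1,e_2$ be a basis of $N_p\cap p^\perp$. For generic $x$ we have $\Sigma_x=N_p+\R A(e_1,e_2)$, and $\Phi_x$ sends $A(e_1,e_2)$ to $A'(Ie_1,Ie_2)$. So $\Phi_x$ is constant.

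In the remaining case, both identity components occur in Theorem \ref{list}(i). There are no walls of positive multiplicity, so $\dim G=\kappa=\dim G'$. Hence both representations are of the same type, and $\Sigma_x=V$ for generic $x$.

The defining equations of $\Phi_x$ show that it is regular at every complex $x$ with $\Sigma_x=V^\C$. If $\Sigma_x\ne V^\C$, then $S_x$ has an eigenvector in $\ker A_x^*$. This means that some non-zero $y\in\operatorname{span}_\C(p,x)$ is annihilated by a non-zero $\xi\in\g^\C$. By the Jordan decomposition we may take $\xi$ semisimple or nilpotent.

We have $\dim X=4$. So the dimension count of Lemma \ref{generic} shows that a family of orbits with at most one parameter is met only by directions $x$ in a set of codimension at least two.

\emph{The case $(\U(2),\C^4)$.} The weights of $V^\C$ are $\pm(j,1)$ with $j=\pm1,\pm3$. The kernel of a non-zero semisimple element is contained in the sum of two opposite weight spaces. The kernel of a non-zero nilpotent element is conjugate to the sum of the weight spaces of $(3,1)$ and $(3,-1)$. The maximal torus acts non-trivially on each of these finitely many planes, so they give families of orbits with at most one parameter. Hence $\Phi_x$ is regular outside codimension two, and so it is constant.

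\emph{The case $(\SU(2),\C^2\oplus\R^3)$.} Put $H=N_p\cap p^\perp$, a space of dimension $3$. Since $\rho$ is highly curved, $A:\Lambda^2H\to\g p$ is injective, and therefore bijective. The same holds for $A'$. By Lemma \ref{kron}(iii) we have $|A(x,h)|=|A'(Ix,Ih)|$, and every element of $\Lambda^2H$ is decomposable. So there is an isometry $\Phi_0:V\to V'$ which extends $I$ and carries $A$ to $A'$.

The map $\Phi_0$ agrees with $\Phi_x$ on the hyperplane $N_p+A_xN_p$. This hyperplane has a normal vector $n_x\in\g p$ which depends linearly and bijectively on $x\in H$. By rationality, either $\Phi_x=\Phi_0$ for all generic $x$, or $\Phi_x$ is $\Phi_0$ composed with the reflection along $n_x$ for all generic $x$.

In the second case $\Phi_x$ has poles along the conic $\langle n_x,n_x\rangle=0$. For $x$ on this conic there is then an element $\xi$ as above, and $\xi p\in\ker A_x^*=\C n_x$. The points killed by semisimple elements form a one-parameter family of orbits, so $\xi$ is nilpotent for all but finitely many points of the conic. The quadratic form $\xi\mapsto\langle\xi p,\xi p\rangle$ must therefore be proportional to the Killing form. But for $p=(p_1,p_2)$ this form is $|\xi p_1|^2+|[\xi,p_2]|^2$, where the first term is a multiple of the Killing form and the second is not. So $\Phi_x=\Phi_0$.
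\end{proof}

\section{Proof of the main results}\label{proofs}

Both theorems rest on one induction.

\begin{proposition}\label{induction}
Let $\rho$ and $\rho'$ have trivial principal isotropy. Then $\varphi$ is linear in each of the following situations:
\begin{itemize}
\item[\rm(A)] $X$ has no Hopf points;
\item[\rm(B)] $\rho'=\rho$, $\varphi$ is the identity, and condition (iii) of Theorem \ref{main1} holds.
\end{itemize}
\end{proposition}

\begin{proof}
We argue by induction on $\dim V-\dim V^G$. The fixed space $V^G$ is the maximal Euclidean factor of $X$, and $\varphi$ splits accordingly \cite[\S5.1]{GL1}. So we may assume $V^G=0$.

The slice representations at points $c\ne0$ inherit (A), respectively (B), because their tangent cones and wall multiplicities all occur in $X$ near $\pi(c)$. Since $c\in N_c^{G_c}$, the induction hypothesis applies to them. Thus every $\varphi_c$ with $c\ne0$ is linear.

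If $\dim X\ge3$ and $\rho$ is not highly curved, apply Proposition \ref{key}. Otherwise Proposition \ref{base} applies, unless $\rho$ is a Hopf representation. In that last case the origin is a Hopf point. So we are in situation (B), and no wall has positive multiplicity. Then $\dim G=\kappa(\rho)$, and $V$ itself is a core.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{kron}, $\kappa$ depends only on $X$. It is at most the dimension of the group in any realization of $X$. Hence $\kappa\le\ac\le\cop$, and (i) implies (ii).

Every wall is crossed by an open set of horizontal planes. So a realization of $X$ whose group has dimension $\kappa$ has no walls of positive multiplicity. If (ii) holds, such a realization exists. Applying Lemma \ref{hopf} to its slices and to those of $\rho$ at a Hopf point, we obtain (iii).

Assume (iii), and let $(L,\Sigma)$ be a minimal generalized section. A wall of positive multiplicity for $L$ also has positive multiplicity for $G$, so $(L,\Sigma)$ satisfies (iii) as well. By Proposition \ref{induction}(B) it has a core. This core is a generalized section of $\rho$, so it equals $\Sigma$. Hence $\cop(\rho)=\kappa(\rho)$.

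Finally, if $\dim L=\kappa$, then $L$ has no walls of positive multiplicity, and neither does $L^\circ$. As $L^\circ$ is connected, $\Sigma/L^\circ$ has no walls at all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Proposition \ref{induction}(A) to $(L,\Sigma)$ and $(L',\Sigma')$. By minimality, the resulting cores are $\Sigma$ and $\Sigma'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Suppose that $\partial X$ is non-empty and contains no Hopf point. All walls have positive multiplicity, so Theorem \ref{main1} gives
$$
\cop(\rho)=\kappa(\rho)<\dim V-\dim X .
$$
Thus the copolarity is non-trivial, and together with \eqref{chain} this proves the first assertion.

If the copolarity is trivial and $\partial X\ne\varnothing$, there must be a Hopf point on $\partial X$. The slice there has a wall of positive multiplicity, so its identity component falls under Theorem \ref{list}(iii).
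\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
An effective reduced representation is its own minimal generalized section. Uniqueness therefore follows from Theorem \ref{main2}, after translating along the Euclidean factor so that the isometry preserves the origin. The same theorem shows that the normalizer maps onto the isometry group of $SV/G$. The kernel is $G$, by the last paragraph of the proof of Proposition \ref{constant}.

If $G^\circ$ is a torus, then so is the identity component of every isotropy group. By Theorem \ref{list} there are no Hopf points, and Theorem \ref{main1} gives $\cop=\ac$ for every realization of $X$. A compact group of dimension at most $2$ has a torus as its identity component. So $\cop(\rho)=\ac(\rho)$ whenever $\ac(\rho)\le2$, which proves the last claim.
\end{proof}

\end{document}
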